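# A short proof of convergence to equilibrium for the infinite Atlas model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Budhiraja gave conditions under which the time-averaged law of the gaps in the infinite Atlas model converges to the stationary law $\pi_a$, with one theorem for $a=0$ and another for $a>0$. We prove both by a single short argument. The hypotheses determine the speed of the lowest particles, and the speed determines the collision rates. Two ordered systems with the same collision rates then have asymptotically the same gaps. The argument also weakens the hypotheses and removes the time average.

## 1. The result

Let $z=(z_1,z_2,\dots)$ be a sequence of nonnegative initial gaps. Put $x_0=0$ and $x_n=z_1+\dots+z_n$. Call $z$ *admissible* if $\sum_n e^{-\alpha x_n^2}<\infty$ for every $\alpha>0$. The infinite Atlas model is the system
$$
Y_i(t)=x_i+W_i(t)+A_i(t),\qquad A_i(t)=\int_0^t \mathbf 1\{i\text{ is the lowest particle at time }s\}\,ds,\qquad i\ge0,
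$$
where the $W_i$ are independent standard Brownian motions. Ties occupy zero time [S, Lemma 3.6], and we break them by label. Thus
$$
A_i(t)\ge0,\qquad \sum_i A_i(t)=t. \tag{1}
$$
Write $X_0(t)\le X_1(t)\le\cdots$ for the ranked positions and $Z_k=X_k-X_{k-1}$ for the gaps. For $a\ge0$ let
$$
\pi_a=\bigotimes_{k\ge1}\operatorname{Exp}(2+ka).
$$
Each $\pi_a$ is stationary for $Z$. This is due to Pal and Pitman [PP] for $a=0$ and to Sarantsev and Tsai [ST] for $a>0$.

### Previous results

Let the initial gaps be a random sequence $U$, independent of the $W_i$. Sarantsev [S] proved $Z(t)\Rightarrow\pi_0$ when $U$ stochastically dominates $\pi_0$. Dembo, Jara and Olla [DJO] used entropy methods to prove $Z(t)\Rightarrow\pi_0$ under upper and lower growth bounds on $\sum_{i\le n}U_i$ and an upper bound on $\sum_{i\le n}(\log U_i)_-$.

The two main theorems of Banerjee and Budhiraja [BB, Theorems 2.1 and 2.4] state the following. Suppose $U$ can be coupled with $V\sim\pi_a$ so that, almost surely,

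- for $a=0$: $\displaystyle \frac1{\sqrt n\,\log n}\sum_{i\le n}U_i\wedge V_i\to\infty$;
- for $a>0$: $\displaystyle \frac{\log\log n}{\log n}\sum_{i\le n}|U_i-V_i|\to0$ and $\displaystyle\limsup_n\frac{U_n}{nV_n}<\infty$.

Then $U$ is almost surely admissible, and $\frac1T\int_0^T\operatorname{Law}(Z(t))\,dt\Rightarrow\pi_a$.

Later work treats the extremality of $\pi_a$ [BB2] and equilibrium fluctuations [BBR]. I know of no other proof of these two theorems.

### What is new

**Theorem.** *Let $a\ge0$. Suppose $U$ can be coupled with $V\sim\pi_a$ so that, almost surely,*
$$
\frac1{\log n}\sum_{i\le n}U_i\wedge V_i\to\infty\quad\text{if }a=0,
\qquad\qquad
\frac1{\log n}\sum_{i\le n}|U_i-V_i|\to0\quad\text{if }a>0. \tag{2}
$$
*Then $U$ is almost surely admissible, and the gap process started from $U$ satisfies $Z(t)\Rightarrow\pi_a$ as $t\to\infty$.*

The hypotheses are weaker than those of [BB], and convergence implies convergence of time averages. So the Theorem contains both theorems of [BB]. It also answers the question in [BB, Remark 2.3(g)] of whether the time average can be dropped.

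The proof in [BB] decomposes coupled paths into excursions and bounds their number and lengths. It also needs an $\ell^1$ identity for infinite coupled systems, estimates on the influence of distant particles over growing time intervals, and Sarantsev's convergence theorem. We use none of these. Lemmas 1 and 2 below already give the time-averaged statement, and Lemma 3 removes the average.

From [BB] we keep two ideas: comparison through $U\wedge V$ using common noise, and the observation that a difference in gaps forces a difference in local times.

## 2. Preliminaries

Besides the stationarity of $\pi_a$, we use only two facts about the model. Both concern its construction, and both are also used in [BB]. The *finite model* is the same system with only the particles $0,\dots,N$.

**(F1) Existence and approximation** [S, Theorems 3.2 and 3.3]. For admissible $z$, the infinite model has a weak solution, unique in law. For fixed $k$ and $t$, the vector $(X_0(t),\dots,X_k(t))$ of the finite model converges in law to that of the infinite model as $N\to\infty$. (The cited theorem gives this along a subsequence of every sequence, and uniqueness gives the full limit.)

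**(F2) Ranked dynamics** [IPBKF, Lemma 1], [S, Section 2.2]. In the finite model,
$$
X_i(t)=x_i+B_i(t)+\tfrac12L_i(t)-\tfrac12L_{i+1}(t),\qquad 0\le i\le N, \tag{3}
$$
where the $B_i$ are independent standard Brownian motions. For $1\le k\le N$, the collision local time $L_k$ is continuous and nondecreasing, starts at $0$, and increases only when $Z_k=0$. We absorb the drift by setting
$$
L_0(t)=2t,\qquad L_{N+1}(t)=0 .
$$

Say that $z$ has **index** $a\in[0,\infty)$ if $x_n/\log n\to1/a$, where $1/0=\infty$. In that case $K_b:=\sum_i e^{-bx_i}<\infty$ for every $b>a$, so $z$ is admissible. Until Section 5, all initial gaps are deterministic and have an index.

By (1), in both the finite and the infinite models,
$$
\xi(t):=\inf_{i\ge0}\big(x_i+W_i(t)\big)\ \le\ X_j(t)\ \le\ t+\max_{i\le j}\big(x_i+W_i(t)\big). \tag{4}
$$
Moreover, for $b>a$,
$$
\mathbb E\,e^{-b\xi(t)}\le\sum_i\mathbb E\,e^{-b(x_i+W_i(t))}=K_b\,e^{b^2t/2}. \tag{5}
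$$
The two bounds in (4) are therefore integrable, and they do not depend on $N$. By uniform integrability, the means also converge in (F1).

For the infinite model, put $S_k=X_0+\dots+X_{k-1}$ and
$$
\ell_k(t)=2\big(t+S_k(0)-\mathbb E\,S_k(t)\big),\qquad c_k^z(t)=\ell_k(t+1)-\ell_k(t).
$$
Summing (3) over $i<k$ and taking expectations gives
$$
\ell_k(t)=\lim_{N\to\infty}\mathbb E\,L_k(t). \tag{6}
$$
We think of $c_k^z(t)$ as the mean collision rate of the $k$th gap during $[t,t+1]$.

## 3. The speed of the lowest particles

In equilibrium, every ranked particle has mean velocity $-a/2$ [ST]. The first lemma shows that the index alone forces this velocity in the long run.

**Lemma 1.** *If $z$ has index $a$, then $\ell_k(t)/t\to2+ka$ for every $k\ge1$.*

*Proof.* We must show that $\mathbb E\,S_k(t)/(kt)\to-a/2$.

For $b>a$, (4), (5) and Jensen's inequality give
$$
\tfrac1k\,\mathbb E\,S_k(t)\ \ge\ \mathbb E\,\xi(t)\ \ge\ -\frac{bt}2-\frac{\log K_b}{b}.
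$$
Letting $t\to\infty$ and then $b\downarrow a$ proves the lower bound.

For the upper bound, fix $m\ge k$ and split the labels $0,\dots,mn-1$ into $m$ blocks of size $n$. In each block, choose the label with the smallest $W_i(t)$. The average position of the $m$ chosen particles is at least $S_m(t)/m\ge S_k(t)/k$. By (1), their total accumulated drift is at most $t$. Hence
$$
\tfrac1k\,\mathbb E\,S_k(t)\ \le\ x_{mn}-\sqrt t\,\gamma_n+\frac tm ,
$$
where $\gamma_n$ is the expected maximum of $n$ independent standard normal variables. Recall that $\gamma_1=0$ and $\gamma_n\sim\sqrt{2\log n}$.

Take $n=\lceil e^{a^2t/2}\rceil$. If $a>0$, then $x_{mn}\sim at/2$ and $\sqrt t\,\gamma_n\sim at$. If $a=0$, then $n=1$. In both cases
$$
\limsup_{t\to\infty}\frac{\mathbb E\,S_k(t)}{kt}\le-\frac a2+\frac1m .
$$
Now let $m\to\infty$. ∎

## 4. Two consequences of Skorokhod's formula

For a continuous function $f$ with $f(0)\ge0$, put $l(t)=\sup_{s\le t}(-f(s))^+$ and $g=f+l$. Directly from these definitions,
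$$
g(t)=\max\Big\{f(t),\ \sup_{s\le t}\big(f(t)-f(s)\big)\Big\}, \tag{7}
$$
$$
l(u)-l(t)=\Big(\sup_{t\le s\le u}\big(f(t)-f(s)\big)-g(t)\Big)^+,\qquad t\le u. \tag{8}
$$
For a second function $\tilde f$, applying (7) and then (8) shows:

**(M)** If $\tilde f-f$ is nonnegative and nondecreasing, then $g\le\tilde g$ and $l-\tilde l$ is nondecreasing.

Now consider the finite model, and put $\beta_k=B_k-B_{k-1}$. By (3),
$$
Z_k=f_k+L_k,\qquad\text{where } f_k=z_k+\beta_k-\tfrac12(L_{k-1}+L_{k+1}).
$$
Since $Z_k\ge0$ and $L_k$ increases only when $Z_k=0$, Skorokhod's lemma [KS, Lemma 3.6.14] gives
$$
L_k(t)=\sup_{s\le t}\Big(\tfrac12L_{k-1}(s)+\tfrac12L_{k+1}(s)-\beta_k(s)-z_k\Big)^+,\qquad1\le k\le N. \tag{9}
$$

This is the fixed-point equation of Harrison and Reiman [HR]. With $\theta=\pi/(N+1)$, its right side is a contraction with constant $\cos\theta$ in the norm $\max_k\sup_{s\le T}|L_k(s)|/\sin k\theta$, for any $T$. So $(L_1,\dots,L_N)$ is the limit of the Picard iterates of (9) started from zero, with $L_0$ and $L_{N+1}$ held fixed. In particular, $Z(t)$ is a function of $z$ and $B|_{[0,t]}$, and we may drive several finite models by the same $B$.

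For $F\in C_c^1(\mathbb R^k)$, write $P_tF(z)=\mathbb E\,F(Z_1(t),\dots,Z_k(t))$ for the infinite model started from $z$.

**Lemma 2.** *For each $F\in C_c^1(\mathbb R^k)$ there is a constant $C_F$ such that, whenever $z\le\tilde z$ coordinatewise and $t\ge0$,*
$$
|P_tF(z)-P_tF(\tilde z)|\le C_F\sum_{j=1}^k\big(c_j^z(t)-c_j^{\tilde z}(t)\big).
$$

*Proof.* Take $N\ge k$, and drive the finite models started from $z$ and $\tilde z$ by the same $B$.

If all the differences $L_j-\tilde L_j$ are nondecreasing and start at $0$, then each
$$
\tilde f_j-f_j=\tilde z_j-z_j+\tfrac12(L_{j-1}-\tilde L_{j-1})+\tfrac12(L_{j+1}-\tilde L_{j+1})
$$
is nonnegative and nondecreasing. By (M), a Picard step therefore preserves this property of the differences. It holds at the start of the iteration, so it holds in the limit. Thus $\tilde f_j-f_j$ is nonnegative and nondecreasing for the actual solutions, and $Z_j\le\tilde Z_j$. (This is the monotonicity property of Kella and Whitt [KW].)

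Fix $j\le k$ and put
$$
M=\sup_{t\le s\le t+1}\big(f_j(t)-f_j(s)\big),\qquad H=\sup_{t\le s\le t+1}\big(\beta_j(t)-\beta_j(s)\big).
$$
Define $\tilde M$ in the same way from $\tilde f_j$. We have $\tilde M\le M$ because $\tilde f_j-f_j$ is nondecreasing, and $H\le M$ because $L_{j\pm1}$ are nondecreasing. By (8),
$$
\begin{aligned}
D_j&:=\big(L_j(t+1)-L_j(t)\big)-\big(\tilde L_j(t+1)-\tilde L_j(t)\big)\\
&=(M-Z_j(t))^+-(\tilde M-\tilde Z_j(t))^+\\
&\ge\int_{Z_j(t)}^{\tilde Z_j(t)}\mathbf 1\{y<M\}\,dy\ \ge\ \int_{Z_j(t)}^{\tilde Z_j(t)}\mathbf 1\{y<H\}\,dy .
\end{aligned}
$$
The variable $H$ is independent of $B|_{[0,t]}$ and has the law of $|\mathcal N(0,2)|$. With $p(y)=\mathbb P(H>y)$, we obtain
$$
\mathbb E\int_{Z_j(t)}^{\tilde Z_j(t)}p(y)\,dy\le\mathbb E\,D_j .
$$

Since $p$ is positive and continuous and $F$ has compact support, there is a constant $C_F$ with $|\partial_jF(u)|\le C_F\,p(u_j)$ for all $u$ and $j$. Changing one coordinate at a time gives
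$$
\mathbb E\,\big|F(Z_1(t),\dots,Z_k(t))-F(\tilde Z_1(t),\dots,\tilde Z_k(t))\big|\le C_F\sum_{j=1}^k\mathbb E\,D_j .
$$
The left side bounds the difference of the two expectations of $F$. Let $N\to\infty$ with $t$ fixed, using (F1) and (6). ∎

Lemma 1 already shows that the time averages of $c_k^z$ converge to $2+ka$. To get a true limit, we combine Brownian scaling with the convexity of the reflection map in its input, a property familiar in queueing theory.

**Lemma 3.** *The function $h(r)=\ell_k(r^2)$ is convex on $(0,\infty)$. Consequently, if $z$ has index $a$, then $c_k^z(t)\to2+ka$.*

*Proof.* Let $\Lambda^r$ solve (9) with each $\beta_j$ replaced by $r\beta_j$ and with $L_0(s)$ replaced by $2r^2s$. By Brownian scaling, $L_k(r^2)$ has the law of $\Lambda_k^r(1)$.

The functions $r\mapsto -r\beta_j(s)-z_j$ and $r\mapsto 2r^2s$ are convex. Positive linear combinations, suprema and positive parts preserve convexity. Hence every Picard iterate is convex in $r$, at each time and for each path of $B$. So is the limit $\Lambda_k^r(1)$. Taking expectations and using (6) shows that $h$ is convex.

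Put $\lambda=2+ka$. By Lemma 1, $h(r)\sim\lambda r^2$. For $0<\varepsilon<1$, the right derivative $h'$ satisfies
$$
\frac{h(r)-h(r-\varepsilon r)}{\varepsilon r^2}\le\frac{h'(r)}r\le\frac{h(r+\varepsilon r)-h(r)}{\varepsilon r^2}.
$$
The outer terms tend to $(2-\varepsilon)\lambda$ and $(2+\varepsilon)\lambda$. Thus $h'(r)\sim2\lambda r$, and
$$
c_k^z(t)=\int_{\sqrt t}^{\sqrt{t+1}}h'(r)\,dr\to\lambda. \qquad ∎
$$

## 5. Proof of the Theorem

First, $V$ has index $a$ almost surely. For $a=0$ this follows from the strong law of large numbers. For $a>0$ we have $\sum_{i\le n}\mathbb EV_i\sim a^{-1}\log n$, and $\sum_i(V_i-\mathbb EV_i)$ converges almost surely because its terms are independent with summable variances.

By (2), the sequences $U$ and $U\wedge V$ also have index $a$ almost surely. For $a=0$ use $U_i\ge U_i\wedge V_i$, and for $a>0$ use $|U_i\wedge V_i-V_i|\le|U_i-V_i|$. In particular, $U$ is almost surely admissible.

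Fix $F\in C_c^1(\mathbb R^k)$ and a realization of $(U,V)$ for which all three sequences have index $a$. Apply Lemma 2 to the pairs $U\wedge V\le U$ and $U\wedge V\le V$, and then use Lemma 3:
$$
|P_tF(U)-P_tF(V)|\le C_F\sum_{j=1}^k\Big(2c_j^{U\wedge V}(t)-c_j^U(t)-c_j^V(t)\Big)\longrightarrow0 .
$$
By stationarity, $\mathbb E\,P_tF(V)=\int F\,d\pi_a$ for every $t$. Bounded convergence now gives
$$
\mathbb E\,P_tF(U)\to\int F\,d\pi_a .
$$
Since $\pi_a$ is a probability measure, convergence for all $F\in C_c^1(\mathbb R^k)$ implies weak convergence of the first $k$ gaps. As $k$ is arbitrary, $Z(t)\Rightarrow\pi_a$. ∎

## 6. Two remarks on the hypotheses

Neither remark is needed for the proof.

**The scale $\log n$ is optimal.** Take $b>0$ with $b\ne a$, and let $U_i=\frac{2+ia}{2+ib}V_i$. Then $U\sim\pi_b$ is stationary, so it is not attracted to $\pi_a$. If $a=0$, the first expression in (2) tends to $1/b$, which can be arbitrarily large. If $a>0$, the second tends to $|1/a-1/b|$, which can be arbitrarily small. So neither limit in (2) can be replaced by a fixed finite positive bound.

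**Condition (2) is not necessary.** For $a>0$, it was conjectured in [BB, Remark 2.6(b)] that convergence to $\pi_a$ requires (2) for some coupling. Here is a counterexample.

For any two finite models driven by the same $B$, (3) and summation by parts give
$$
d\sum_i(X_i-\tilde X_i)^2=-\sum_k\big(Z_k\,d\tilde L_k+\tilde Z_k\,dL_k\big)\le0 .
$$
By (F1), it follows that $|P_tF(z)-P_tF(\tilde z)|\le C'_F\|x-\tilde x\|_{\ell^2}$, uniformly in $t$.

Let $V\sim\pi_a$ with $a>0$, and set $U=(0,\,V_1+V_2,\,0,\,V_3+V_4,\dots)$, which has index $a$. Let $U^{(m)}$ agree with $U$ in the first $2m$ coordinates and with $V$ afterwards. The Theorem applies to each $U^{(m)}$. The squared $\ell^2$ distance between the initial positions for $U^{(m)}$ and for $U$ is $\sum_{j>m}V_{2j-1}^2$, whose mean tends to $0$. Hence the gap process started from $U$ also converges to $\pi_a$.

However, every coupling of $U$ with a sequence $V'\sim\pi_a$ satisfies, almost surely,
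$$
\sum_{i\le n}|U_i-V'_i|\ \ge\sum_{i\le n,\ i\text{ odd}}V'_i\ \sim\ \frac{\log n}{2a}.
$$
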